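\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\AdSq}{\mathrm{Ad}^2}
\newcommand{\spec}{\mathbf{spec}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\title[Stade, Poincar\'e and Weyl on $GL(3)$]{Stade, Poincar\'e and Weyl on $GL(3)$:\\ A short count of the generalized principal series forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Buttcane's arithmetically weighted Weyl law for the generalized principal series cusp forms on $GL(3)$, for every weight $d\ge 3$ and with the same uniform error term.
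One change of variables turns the Archimedean Rankin--Selberg integral into a product of two beta integrals.
The Kuznetsov formula is replaced by a count of short lattice vectors, which is enough to compute the norm of a suitable Poincar\'e series.
No Kloosterman sums, Bessel kernels or hypergeometric identities are used.
\end{abstract}

\maketitle

\section{Introduction}

A cusp form for $SL(3,\Z)$ belongs to the generalized principal series of weight $d\ge2$ when its Archimedean representation is induced from the weight $d$ discrete series of $GL(2,\R)$.
Its minimal $SO(3)$-type then has dimension $2d+1$, and its spectral parameters are
\[ \mu(r)=(\kappa+r,\,-\kappa+r,\,-2r),\qquad \kappa:=\tfrac{d-1}{2},\quad r\in i\R. \]
Let $\mathcal S_3^{d*}$ be an orthonormal basis of these vector-valued forms consisting of Hecke eigenforms, and write $r_\varphi$ for the parameter of $\varphi\in\mathcal S_3^{d*}$.
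We give a new proof of the main theorem of Buttcane's paper \cite{WeylII}.

\begin{thm}[Buttcane]\label{thm:main}
Fix $0\ne r'\in i\R$. For all $d\ge3$ and $T>M>1$,
\[ \sum_{|r_\varphi-Tr'|<M}\frac1{L(1,\AdSq\varphi)}=\frac3{2\pi}\int_{|r-Tr'|<M}\spec^d(r)\,dr+O\big(d(d+T)^2\big), \]
where
\[ \spec^d(r)=\frac{(d-1)(\kappa-3r)(\kappa+3r)}{16\pi^4i}. \]
The implied constant depends only on $r'$.
\end{thm}

The original proof, which is the only one we know of, has two long parts.
The first evaluates the Archimedean Rankin--Selberg integral, generalizing Stade's formula \cite{Stade}, by means of three-fold Mellin--Barnes integrals and transformations of Thomae, Pfaff and Barnes.
The second constructs an exact Kuznetsov formula.
This involves the asymptotics and functional equations of the Whittaker functions, the solution of the differential equations for the kernel functions, an analytic continuation of the orbital integrals, and bounds for sums of Kloosterman sums.
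A separate regularization is needed for $d=3$.

We replace the first part by a substitution and do without the second.
The argument runs
\[ \text{Stade's formula}\ \Rightarrow\ \text{inversion}\ \Rightarrow\ \text{norm of a Poincar\'e series}\ \Rightarrow\ \text{Weyl law}. \]
A Gaussian wave packet of Whittaker functions lives almost entirely high in the cusp, where forming the Poincar\'e series preserves the $L^2$-norm.
Its small remainder is cut into dyadic boxes, and on each box a count of lattice vectors limits how much the norm can grow.
So the Poincar\'e series has nearly the same norm as the packet, and Parseval's identity turns this into a local Weyl law.
All $d\ge3$ are treated together.
The Kuznetsov formula of \cite{WeylII}, which has other uses such as \cite{BB}, is not reproved here.

Several ingredients come from earlier work.
The Poincar\'e series and the use of a central differential operator to isolate the family are those of \cite{WeylII}.
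So is the double integral \eqref{eq:double}, in different coordinates, and Buttcane remarks there that an elementary substitution had probably been overlooked; section \ref{sect:Stade} supplies one.
Deducing the inversion formula from Stade's formula is an idea of Goldfeld and Kontorovich \cite{GK}.
Blomer \cite{Blomer} obtained weighted counts of spherical forms from the norm of a Poincar\'e series, using Kloosterman sums.
Counting overlaps in place of exponential sums is a familiar way to get upper bounds; see \cite[ch.~2--3]{Iwaniec} for $GL(2)$, and \cite{Venkatesh,BHM} for related geometric arguments on $GL(n)$.
For the principal series, the analogue of Theorem \ref{thm:main} is in \cite{WeylI}, and Stade's formula at the minimal $K$-type is known in every rank \cite{IM}.
The Weyl law for a fixed $K$-type \cite{Muller} does not see the thinner family counted here.

No result of \cite{WeylII} is assumed.
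What we quote is listed in section \ref{sect:Background}: the minimal-weight Whittaker function, the spectral and Fourier expansions, and standard facts about $L$-functions.
All of it is also input to the original proof.

\section{Some notation for $GL(3)$}

Put $G=SL(3,\R)$, $\Gamma=SL(3,\Z)$ and $K=SO(3)$, and let $U$ be the upper triangular unipotent group.
Each $g\in G$ is uniquely $g=xyk$ with $k\in K$ and
\[ x=\begin{pmatrix}1&x_2&x_3\\&1&x_1\\&&1\end{pmatrix},\qquad y=(y_1^2y_2)^{-1/3}\diag(y_1y_2,y_1,1),\qquad y_1,y_2>0. \]
The Haar measure is $dx\,dy\,dk$, where $dx$ is Lebesgue measure, $dk$ has mass one and
\[ dy=\frac{dy_1\,dy_2}{(y_1y_2)^3}. \]
Let $\Gamma_1\subset\Gamma$ consist of the matrices with last row $\pm(0,0,1)$.
Taking last rows identifies $\Gamma_1\backslash\Gamma$ with the primitive vectors of $\Z^3$ up to sign.

Functions on $G$ take values in the row vectors $\C^{2d+1}$, with Euclidean length $|\cdot|$ and bilinear dot product.
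We say $F$ has weight $d$ if $F(gk)=F(g)\mathcal D^d(k)$, where the Wigner matrix $\mathcal D^d$ is the irreducible unitary representation of $K$ of dimension $2d+1$.
For $m\in\N^2$ let $\psi_m(x)=e^{2\pi i(m_1x_1+m_2x_2)}$, and put $\psi=\psi_{1,1}$.
The $\psi_m$-coefficient of a left $U(\Z)$-invariant function $F$ is $\int_{[0,1]^3}F(xg)\overline{\psi_m(x)}\,dx$.
We call $F$ equivariant if $F(xg)=\psi(x)F(g)$ for $x\in U(\R)$.

Norms and inner products are taken over $U(\Z)\backslash G$ for equivariant functions and over $\Gamma\backslash G$ for automorphic ones.
Thus an equivariant $F$ of weight $d$ is determined by the values $F(y)$, and $\|F\|^2=\int|F(y)|^2dy$.
From now on $d\ge3$, so that $\kappa\ge1$.
Implied constants are absolute unless a subscript says otherwise.

\section{Results}

We write $r=it$ and $r_\varphi=it_\varphi$.
For $u\in\R$ define $\theta\in(0,\frac\pi2)$ by $\tan\theta=e^u$, so that $d\theta=\sin\theta\cos\theta\,du$, and set
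\[ a=\frac{2\pi y_1}{\sin\theta},\qquad b=\frac{2\pi y_2}{\cos\theta},\qquad z=3u+\log\frac{y_2}{y_1}. \]
Let $v(\theta)$ be the vector with entries $v_m(\theta)=\binom{2d}{d+m}^{1/2}\cos^{d+m}\frac\theta2\,\sin^{d-m}\frac\theta2$ for $|m|\le d$.
By the binomial theorem,
\begin{equation}\label{eq:vv}
 v(\theta)\cdot v(\theta')=\cos^{2d}\tfrac{\theta-\theta'}2 .
\end{equation}
As we check in section \ref{sect:Whitt}, the minimal-weight Whittaker function with parameters $\mu(it)$ is the equivariant function of weight $d$ given by
\begin{equation}\label{eq:W}
 W_t(y)=y_1y_2\int_\R\Phi(u)\,e^{itz}\,du,\qquad \Phi(u):=(ab)^\kappa e^{-a-b}\,v(\theta).
\end{equation}

Section \ref{sect:Stade} proves Stade's formula for these functions, which is \cite[Theorem 2]{WeylII} in our normalization.

\begin{thm}\label{thm:Stade}
For $t,t'\in\R$ and $s>0$, put
\[ \sigma=i(t-t'),\qquad p=\kappa+s+i(t+2t'),\qquad q=\kappa+s-i(2t+t'). \]
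Then
\[ \Psi(t,t',s):=\int W_t(y)\cdot\overline{W_{t'}(y)}\,(y_1^2y_2)^s\,dy
=\frac{\Gamma(p)\Gamma(q)\Gamma(2\kappa+s+\sigma)}{2^{d+s+\sigma}(2\pi)^{3s}}\,B\big(s+\sigma,\tfrac s2-\sigma\big). \]
\end{thm}

Define
\[ N(t)=2^{1-d}\pi\,\Gamma(d-1)\,|\Gamma(\kappa+3it)|^2,\qquad S(t)=\frac{(d-1)(\kappa^2+9t^2)}{16\pi^4}. \]
Then $\spec^d(r)\,dr=S(t)\,dt$, and the theorem gives
\begin{equation}\label{eq:Psi1}
 \Psi(t,t,1)=2^{-d}(2\pi)^{-3}\,\Gamma(d)\,|\Gamma(\kappa+1+3it)|^2=N(t)S(t).
\end{equation}

Our only test functions are the wave packets
\[ f_\tau=\int_\R e^{-(t-\tau)^2}W_t\,dt,\qquad \tau\in\R. \]
Section \ref{sect:Tail} shows that they are small outside the cusp, and section \ref{sect:KL} proves the inversion formula for them.
Write $y_-=\min(y_1,y_2)$ and $y_+=\max(y_1,y_2)$.

\begin{prop}\label{prop:tail}
If $y_-\le1$, then
\[ \frac{|f_\tau(y)|}{y_1y_2}\ll\frac{N(\tau)^{1/2}}{d+|\tau|}\cdot\frac{y_-^{2/3}y_+^{4/3}}{(1+y_+)^2}. \]
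\end{prop}

\begin{prop}\label{prop:KL}
We have, with absolutely convergent integrals,
\[ \ip{f_\tau,W_t}=e^{-(t-\tau)^2}N(t),\qquad \|f_\tau\|^2=\int_\R e^{-2(t-\tau)^2}N(t)\,dt. \]
\end{prop}

The next statement, proved in section \ref{sect:Poincare}, takes the place of the geometric side of the Kuznetsov formula.

\begin{prop}\label{prop:P}
Let $F$ be bounded, measurable and equivariant, and suppose it vanishes for $y$ outside a compact set. Put $PF(g)=\sum_{\gamma\in U(\Z)\backslash\Gamma}F(\gamma g)$.
\begin{enumerate}
\item[(a)] If $F$ vanishes unless $y_->1$, then $\|PF\|=\|F\|$.
\item[(b)] If $F$ vanishes unless $Y_i/2<y_i\le Y_i$ for $i=1,2$, then
\[ \|PF\|^2\ll\Big(1+\frac1{\max(Y_1,Y_2)}\Big)\Big(1+\frac1{Y_1Y_2}\Big)\|F\|^2. \]
\end{enumerate}
\end{prop}

Let $\rho_\varphi W_{t_\varphi}$ be the $\psi$-coefficient of $\varphi\in\mathcal S_3^{d*}$.
Let $\mathcal S_2^{d*}$ be an orthonormal Hecke basis of the holomorphic cusp forms of weight $d$ for $SL(2,\Z)$.
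For $\phi\in\mathcal S_2^{d*}$, let $\rho_\phi(t)W_t$ be the $\psi$-coefficient of the weight $d$ Eisenstein series $E_{\phi,t}$ induced from $\phi$ with parameters $\mu(it)$.
We collect these coefficients in a positive measure on $\R$,
\begin{equation}\label{eq:nu}
 d\nu(t)=N(t)S(t)\Big(\sum_{\varphi\in\mathcal S_3^{d*}}|\rho_\varphi|^2\delta_{t_\varphi}+c_0\sum_{\phi\in\mathcal S_2^{d*}}|\rho_\phi(t)|^2dt\Big),
\end{equation}
where $c_0$ is the constant in \eqref{eq:Parseval} below.
Sections \ref{sect:Technical} and \ref{sect:Weyl} prove a smooth and a sharp Weyl law for $\nu$.

\begin{thm}\label{thm:technical}
For every $\tau\in\R$,
\[ \int_\R e^{-2(t-\tau)^2}d\nu(t)=\int_\R e^{-2(t-\tau)^2}S(t)\,dt+O\big(d(d+|\tau|)\big). \]
\end{thm}

\begin{cor}\label{cor:Weyl}
For every interval $I\subset[-T,T]$, we have $\nu(I)=\int_IS(t)\,dt+O(d(d+T)^2)$.
\end{cor}

Finally, section \ref{sect:RS} identifies the weights.

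\begin{prop}\label{prop:RS}
Each $\varphi\in\mathcal S_3^{d*}$ contributes mass $\frac{2\pi}{3}L(1,\AdSq\varphi)^{-1}$ to $\nu$.
The Eisenstein part of $\nu$ has density $O(d(d+|t|))$.
\end{prop}

Theorem \ref{thm:main} follows from Proposition \ref{prop:RS} and Corollary \ref{cor:Weyl}, the latter applied with $(1+|r'|)T$ in place of $T$.

\section{Background}\label{sect:Background}

\subsection{The Whittaker functions}\label{sect:Whitt}
The minimal-weight Whittaker function was computed by Miyazaki \cite{Miyazaki} and in \cite[Theorem 6]{HWII}.
After applying the duplication formula, the latter reads as follows.
For $0\le m\le d$, $\varepsilon=\pm1$ and $\Re s_1,\Re s_2>0$, put
\begin{multline*}
 W^{d*}_{\varepsilon m}(y,r)=\frac{1}{2^{d+1}\pi}\binom{2d}{d+m}^{1/2}\sum_{\ell=0}^m\varepsilon^\ell\binom m\ell\iint(2\pi y_1)^{1-s_1}(2\pi y_2)^{1-s_2}\\
 \times\Gamma(\kappa+s_1-r)\Gamma(\kappa+s_2+r)\,B\big(\tfrac{d-m+s_1+2r}2,\tfrac{\ell+s_2-2r}2\big)\frac{ds_1\,ds_2}{(2\pi i)^2}.
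\end{multline*}
Let $J_r$ be the Jacquet integral of the function $xyk\mapsto y_1^{1+2r}y_2^{1+\kappa+r}\mathcal D^d_{-d}(k)$, where $\mathcal D^d_{-d}$ is the first row of $\mathcal D^d$. Then
\begin{equation}\label{eq:Jacquet}
 W^{d*}(\cdot,r)=(-1)^d\pi^{-1}(2\pi)^{-\kappa-3r}\,\Gamma(d)\,\Gamma(\kappa+1+3r)\,J_r .
\end{equation}
In particular $W^{d*}(\cdot,r)$ is a Casimir eigenfunction with parameters $\mu(r)$.

To reach \eqref{eq:W}, insert $B(\frac{\alpha}2,\frac{\beta}2)=2\int_\R\sin^\alpha\theta\cos^\beta\theta\,du$.
The $s$-integrals become $a^{\kappa-r}e^{-a}$ and $b^{\kappa+r}e^{-b}$, and the sum over $\ell$ becomes $(1+\varepsilon\cos\theta)^m$.
Since $(b/a)\tan^2\theta=e^z$ and
\[ 2^{-d}\binom{2d}{d+m}^{1/2}\sin^{d-m}\theta\,(1+\varepsilon\cos\theta)^m=v_{\varepsilon m}(\theta), \]
we find $W^{d*}(\cdot,it)=4\pi W_t$.
Formula \eqref{eq:W} is the analogue of the Vinogradov--Takhtadzhyan integral for spherical Whittaker functions (see \cite[sect.~2]{Blomer}).

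We record a crude bound.
We have $|\Phi(u)|\ll_d e^{-(a+b)/2}$, where $a/2\ge y_1(1+e^{-u})$ and $b/2\ge y_2(1+e^u)$.
Hence, for all $t\in\R$ and $\epsilon>0$,
\begin{equation}\label{eq:crude}
 |W_t(y)|\le y_1y_2\int_\R|\Phi(u)|\,du\ll_{d,\epsilon}(y_1y_2)^{1-\epsilon}e^{-y_1-y_2}.
\end{equation}

\subsection{The spectral expansion}
We use the Langlands decomposition in the explicit form of \cite{HWI,HWII}.
Let $\Lambda$ be the polynomial in the Casimir operators whose eigenvalue at the parameters $\mu$ is
\[ \prod_{i<j}\big((d-1)^2-(\mu_i-\mu_j)^2\big). \]
Then $\Lambda W_t=0$.
The weight $d$ cusp forms killed by $\Lambda$ are spanned by $\mathcal S_3^{d*}$ \cite[Proposition 2 and Theorem 3]{HWII}.
In the non-cuspidal spectrum of weight $d$, all forms other than the $E_{\phi,t}$ have $|\Re(\mu_i-\mu_j)|<d-1$ for all $i,j$, so their eigenvalue is not zero.
Therefore, if $H\in L^2(\Gamma\backslash G)$ has weight $d$ and $\Lambda H=0$ as a distribution, then
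\begin{equation}\label{eq:Parseval}
 \|H\|^2=\sum_{\varphi\in\mathcal S_3^{d*}}|\ip{H,\varphi}|^2+c_0\sum_{\phi\in\mathcal S_2^{d*}}\int_\R|\ip{H,E_{\phi,t}}|^2dt
\end{equation}
with an absolute constant $c_0>0$.
(Convolution with a $K$-conjugation invariant approximate identity reduces this to the case of a smooth vector.)
As usual, the map sending $H$ to the function $\ip{H,E_{\phi,t}}$ in $L^2(dt)$ is extended by continuity from compactly supported $H$.

\subsection{Fourier coefficients and $L$-functions}\label{sect:Lfun}
A form $\varphi\in\mathcal S_3^{d*}$ with Hecke eigenvalues $\lambda_\varphi(m)$ has the Fourier expansion
\begin{equation}\label{eq:Fourier}
 \varphi(g)=\sum_{\gamma\in U(\Z)\backslash\Gamma_1}\sum_{m\in\N^2}\varphi_m(\gamma g),\qquad
 \varphi_m(y)=\rho_\varphi\frac{\lambda_\varphi(m)}{m_1m_2}W_{t_\varphi}(m_1y_1,m_2y_2),
\end{equation}
where $\varphi_m$ is its $\psi_m$-coefficient. For $s>1$,
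\begin{equation}\label{eq:Dirichlet}
 \sum_{m\in\N^2}\frac{|\lambda_\varphi(m)|^2}{(m_1^2m_2)^s}=\frac{\zeta(s)L(s,\AdSq\varphi)}{\zeta(3s)}.
\end{equation}
See \cite[sect.~3]{HWII} and \cite[ch.~6--7]{Goldfeld}.

The set $\mathcal S_2^{d*}$ has $O(d)$ elements.
The first Fourier coefficient $a_\phi$ of $\phi\in\mathcal S_2^{d*}$ satisfies Rankin's formula
\begin{equation}\label{eq:Rankin}
 |a_\phi|^2\asymp\frac{(4\pi)^d}{\Gamma(d)L(1,\AdSq\phi)}.
\end{equation}
By the Langlands--Shahidi formula (\cite[ch.~7]{Shahidi}, \cite[sect.~5]{HWI}), the $\psi$-coefficient of $E_{\phi,t}$ is
\begin{equation}\label{eq:LS}
 \frac{a_\phi\,\Gamma(d)(2\pi)^{-d}}{L(1+3it,\phi)}\,J_{it},
\end{equation}
up to a factor whose modulus is an absolute constant.
Here $\Gamma(d)(2\pi)^{-d}$ compensates for the $GL(2)$ Jacquet integral $\int_\R(\xi+i\eta)^{-d}e^{-2\pi i\xi}d\xi=(-2\pi i)^de^{-2\pi\eta}/\Gamma(d)$, $\eta>0$.
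Lastly, the classical zero-free regions, with exceptional zeros excluded by \cite{HL,HR}, give
\begin{equation}\label{eq:lower}
 L(1,\AdSq\phi)\,|L(1+3it,\phi)|^2\gg_\epsilon(d+|t|)^{-\epsilon}.
\end{equation}
We need this only for $\epsilon=1$.

\section{Stade's Formula}\label{sect:Stade}

We prove Theorem \ref{thm:Stade}.
Insert \eqref{eq:W} twice, with variables $u,u'$ and angles $\theta,\theta'$, and put $\beta_\pm=\frac12(\theta\pm\theta')$.
The resulting integral converges absolutely by \eqref{eq:crude}.
The integrals over $y_1$ and $y_2$ are gamma integrals, so by \eqref{eq:vv} we have
\[ \Psi(t,t',s)=(2\pi)^{-3s}\,\Gamma(p+q)\,\Gamma(2\kappa+s+\sigma)\,\mathcal I, \]
where $p+q=2\kappa+2s-\sigma$ and
\begin{equation}\label{eq:double}
 \mathcal I=\iint_{\R^2}\frac{(\sin\theta\cos\theta')^p\,(\sin\theta'\cos\theta)^q\,(\sin\theta\sin\theta')^{s+\sigma}\cos^{2d}\beta_-}{(\sin\theta+\sin\theta')^{p+q}\,(\cos\theta+\cos\theta')^{2\kappa+s+\sigma}}\,du\,du'.
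\end{equation}

The substitution is
\[ X=\frac{\sin\theta\cos\theta'}{\sin(\theta+\theta')},\qquad Z=\frac{\sin\theta\sin\theta'}{\cos^2\beta_-}, \]
for which
\[ 1-X=\frac{\sin\theta'\cos\theta}{\sin(\theta+\theta')},\qquad 1-Z=\frac{\cos^2\beta_+}{\cos^2\beta_-}. \]
As $\sin\theta+\sin\theta'=2\sin\beta_+\cos\beta_-$ and $\cos\theta+\cos\theta'=2\cos\beta_+\cos\beta_-$, the integrand of \eqref{eq:double} equals
\[ 2^{-2\kappa-s-\sigma}\,X^p(1-X)^q\,Z^{s+\sigma}(1-Z)^{s/2-\sigma}\cos^2\beta_-. \]
For the Jacobian, note that $\log\frac X{1-X}=u-u'$, while
\begin{align*}
 (\partial_u+\partial_{u'})\log\frac Z{1-Z}
 &=\cos^2\theta+\cos^2\theta'+\tan\beta_+\,(\sin\theta\cos\theta+\sin\theta'\cos\theta')\\
 &=1+\cos2\beta_+\cos2\beta_-+2\sin^2\beta_+\cos2\beta_-=2\cos^2\beta_- .
\end{align*}
Along each line on which $u-u'$ is constant, $Z$ thus increases from $0$ to $1$.
So $(X,Z)$ maps $\R^2$ bijectively onto $(0,1)^2$, and
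\[ 2\cos^2\beta_-\,du\,du'=\frac{dX}{X(1-X)}\,\frac{dZ}{Z(1-Z)}. \]
Hence $\mathcal I=2^{-d-s-\sigma}B(p,q)\,B(s+\sigma,\frac s2-\sigma)$, which is the theorem. \qed

\section{Decay of the Wave Packets}\label{sect:Tail}

We prove Proposition \ref{prop:tail} by shifting a contour and integrating by parts once.
The substitution $u\mapsto-u$ exchanges $y_1$ with $y_2$ and $\tau$ with $-\tau$.
It replaces $v(\theta)$ by $v(\frac\pi2-\theta)$, which also satisfies \eqref{eq:vv}, and this identity is all we use of $v$.
We may therefore assume $y_1\le\min(1,y_2)$.

Integrating \eqref{eq:W} against the Gaussian gives
\[ f_\tau(y)=\sqrt\pi\,y_1y_2\int_\R\Phi(u)\,e^{i\tau z-z^2/4}\,du. \]
The map $u\mapsto\theta$ sends the strip $|\Im u|<\frac\pi2$ holomorphically onto $0<\Re\theta<\frac\pi2$, where $a$ and $b$ have positive real parts.
So we may move to the line $u=u_0+i\alpha$, $u_0\in\R$, with
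\[ \alpha=\arg(\kappa+3i\tau),\qquad \delta:=\cos\alpha=\frac\kappa{|\kappa+3i\tau|}\ge\frac1{|1+3i\tau|}. \]
This choice matches Stirling's formula, which reads
\begin{equation}\label{eq:Stirling}
 N(\tau)^{1/2}\asymp\kappa^{-3/4}(\kappa/e)^{2\kappa}\,\delta^{1/2-\kappa}\,e^{-3\alpha\tau}.
\end{equation}
Put $\omega=\Re z=3u_0+\log(y_2/y_1)$.
Integrating by parts with $(1+\partial_u)e^{i\tau z}=(1+3i\tau)e^{i\tau z}$, we get
\begin{equation}\label{eq:parts}
 \frac{|f_\tau(y)|}{y_1y_2}\ll\delta\,e^{-3\alpha\tau}\int_\R\big((1+|\omega|)|\Phi|+|\partial_u\Phi|\big)\,e^{-\omega^2/4}\,du_0 .
\end{equation}

\subsection{The size of the integrand}
Write $\theta_0,a_0,b_0$ for the real parts of $\theta,a,b$, and let $R=\cosh(\Im\theta)$.
Taking $\theta'=\bar\theta$ in \eqref{eq:vv} and in its mixed second derivative gives $|v(\theta)|=R^d$ and $|\partial_\theta v(\theta)|\le dR^d$.
From $\Re\sin\theta=R\sin\theta_0$, $\Re\cos\theta=R\cos\theta_0$ and $\alpha=\arg\tan\theta$ we get
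\[ \frac{a_0}{|a|}=\frac{R\sin\theta_0}{|\sin\theta|},\qquad\frac{b_0}{|b|}=\frac{R\cos\theta_0}{|\cos\theta|},\qquad\delta=\frac{\sin\theta_0\cos\theta_0}{|\sin\theta\cos\theta|}. \]
Therefore, since $d=2\kappa+1$,
\begin{equation}\label{eq:exact}
 a_0b_0=\delta R^2|ab|,\qquad |\Phi|=R\,\delta^{-\kappa}(a_0b_0)^\kappa e^{-a_0-b_0}.
\end{equation}
Moreover $2R^2-1=|\sin\theta|^2+|\cos\theta|^2=\cosh u_0/|\cosh u|$, and $|\cosh u|^2=\sinh^2u_0+\delta^2$. As $R\ge1$, this gives
\begin{equation}\label{eq:R}
 R^2\le\frac{\cosh u_0}{|\cosh u|}\ll1+\frac1{|u_0|+\delta}.
\end{equation}

Let $A\lesssim A'$ mean that $A\ll e^{C|\omega|}A'$ for an absolute constant $C$; the Gaussian in \eqref{eq:parts} absorbs such factors.
We claim that
\begin{equation}\label{eq:three}
 a_0b_0\lesssim\delta\,y_1^{2/3}y_2^{4/3},\qquad |\partial_u\Phi|\lesssim(\kappa+y_2)R^2|\Phi|,\qquad y_2\lesssim1+b_0 .
\end{equation}
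The definition of $\omega$ gives $e^{u_0}\lesssim1$ and $e^{-u_0}\lesssim(y_2/y_1)^{1/3}$.
Since $ab=8\pi^2y_1y_2\cosh u$, the first bound follows from \eqref{eq:exact} and \eqref{eq:R}.
For the second, the $u$-derivatives of $\log a$, $\log b$ and $\theta$ are $-\cos^2\theta$, $\sin^2\theta$ and $\sin\theta\cos\theta$, each of modulus at most $R^2$, and
\[ |a|+|b|\ll y_1(1+e^{-u_0})+y_2(1+e^{u_0})\lesssim y_2. \]
For the third, if $u_0\le-1$ then $b_0=2\pi y_2\Re\sqrt{1+e^{2u}}\gg y_2$, and otherwise $y_2\le y_2/y_1\le e^{3+\omega}$.

\subsection{Completing the estimate}
Let $j=\min(\kappa,6)$, so that $1\le j\le6$ and $\kappa^{-2j/3}\ll\kappa^{-4}$.
For $\xi>0$ we have $\xi e^{1-\xi}\le1$, and hence $(\xi e^{1-\xi})^\kappa\ll\xi^je^{-\xi}$.
Taking $\xi=a_0/\kappa$ and $\xi=b_0/\kappa$ gives
\[ (a_0b_0)^\kappa e^{-a_0-b_0}\ll(\kappa/e)^{2\kappa}\,(a_0b_0/\kappa^2)^j\,e^{-b_0/\kappa}. \]
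Put $\eta=y_2/\kappa$. By \eqref{eq:three}, and because $\delta,y_1\le1$,
\[ (a_0b_0/\kappa^2)^j\lesssim\big(\delta\kappa^{-2/3}y_1^{2/3}\eta^{4/3}\big)^j\ll\delta\kappa^{-4}y_1^{2/3}\eta^{4/3}(1+\eta)^7,\qquad e^{-b_0/\kappa}\lesssim(1+\eta)^{-10}. \]
Now $\kappa+y_2=\kappa(1+\eta)$ and $\eta^{4/3}(1+\eta)^{-2}\le\kappa^{2/3}y_2^{4/3}(1+y_2)^{-2}$.
So \eqref{eq:exact} and \eqref{eq:three} give
\[ |\Phi|+|\partial_u\Phi|\lesssim R^3\,\delta^{1-\kappa}(\kappa/e)^{2\kappa}\kappa^{-7/3}\,\frac{y_1^{2/3}y_2^{4/3}}{(1+y_2)^2}. \]
By \eqref{eq:R}, $\int_\R R^3e^{-\omega^2/8}du_0\ll\delta^{-1/2}$.
Inserting these bounds in \eqref{eq:parts} and comparing with \eqref{eq:Stirling}, we obtain
\[ \frac{|f_\tau(y)|}{y_1y_2}\ll N(\tau)^{1/2}\,\delta\,\kappa^{3/4-7/3}\,\frac{y_1^{2/3}y_2^{4/3}}{(1+y_2)^2}. \]
This suffices, since $\delta/\kappa\asymp(d+|\tau|)^{-1}$. \qed

\section{Kontorovich--Lebedev Inversion}\label{sect:KL}

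We prove Proposition \ref{prop:KL}.
Bound $f_\tau$ by Proposition \ref{prop:tail} when $y_-\le1$, and by \eqref{eq:crude} otherwise.
Then $|f_\tau(y)|(1+y_1^2y_2)$ is integrable against the majorant in \eqref{eq:crude} for small $\epsilon$.
So $\ip{f_\tau,W_{t'}}$ converges absolutely, and by dominated convergence
\[ \ip{f_\tau,W_{t'}}=\lim_{s\to0^+}\int_\R e^{-(t-\tau)^2}\Psi(t,t',s)\,dt. \]
By Theorem \ref{thm:Stade} the integrand is $h_s(t)B(s+\sigma,\frac s2-\sigma)$, where $h_s$ tends in the Schwartz space to a function $h_0$ with $2\pi h_0(t')=e^{-(t'-\tau)^2}N(t')$.
Euler's integral gives
\[ B\big(s+\sigma,\tfrac s2-\sigma\big)=\int_\R e^{i(t-t')\xi}\,\frac{e^{s\xi}}{(1+e^\xi)^{3s/2}}\,d\xi. \]
The fraction lies between $0$ and $1$ and tends to $1$ as $s\to0$.
Integrating over $t$ first and using Fourier inversion, we see that the limit is $2\pi h_0(t')$.
This is the first formula.
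The second follows on integrating the first against $e^{-(t-\tau)^2}$. \qed

\section{The Poincar\'e Series}\label{sect:Poincare}

We prove Proposition \ref{prop:P}.
Put $P_1F(g)=\sum_{\gamma\in U(\Z)\backslash\Gamma_1}F(\gamma g)$.
The $\psi$-coefficient of $P_1F$ is $F$.
Indeed, for $\gamma\in\Gamma_1$ the function $F(\gamma xg)$ depends on $x_1$ and $x_3$ through the factor $e^{2\pi i\gamma_{33}(\gamma_{21}x_3+\gamma_{22}x_1)}$.
Integration over these two variables leaves only the cosets of $\diag(1,\varepsilon,\varepsilon)$, $\varepsilon=\pm1$, and integration over $x_2$ removes $\varepsilon=-1$.
Unfolding now gives
\[ \int_{\Gamma\backslash G}\sum_{\gamma\in\Gamma_1\backslash\Gamma}|P_1F(\gamma g)|^2dg=\int_{\Gamma_1\backslash G}|P_1F(g)|^2dg=\|F\|^2. \]
Suppose that for each $g$ at most $Q$ terms of
\[ PF(g)=\sum_{\gamma\in\Gamma_1\backslash\Gamma}P_1F(\gamma g) \]
are non-zero.
Then $\|PF\|^2\le Q\|F\|^2$ by Cauchy--Schwarz, with equality if $Q=1$.

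To count the terms, write $g=xyk$ with $y=\diag(h_1,h_2,h_3)$.
Thus $h_3=(y_1^2y_2)^{-1/3}$ is the length of the last row of $g$, $h_2=y_1h_3$ and $h_1=y_1y_2h_3$.
For $n\in\Z^3$,
\begin{equation}\label{eq:length}
 |ng|^2=h_1^2n_1^2+h_2^2(n_2+n_1x_2)^2+h_3^2(n_3+n_2x_1+n_1x_3)^2 .
\end{equation}

(a) If $y_->1$, then $h_1>h_2>h_3$, and the last row of $g$ is, up to sign, the unique shortest non-zero vector of the lattice $\Z^3g$.
So for arbitrary $g$, the term $P_1F(\gamma g)$ vanishes unless the last row of $\gamma g$ is this unique shortest vector.
Hence $Q=1$.

(b) If some term is non-zero, we may translate $g$ by $\Gamma$ so that $y$ lies in the box.
On the box $h_3$ varies by a factor of at most $2$, so the last row $n$ of any contributing $\gamma$ has $|ng|\le2h_3$.
Choosing $n_1,n_2,n_3$ in turn in \eqref{eq:length}, we find at most
\[ \prod_{i=1}^3\Big(1+\frac{4h_3}{h_i}\Big)\ll\Big(1+\frac1{Y_1}\Big)\Big(1+\frac1{Y_1Y_2}\Big) \]
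such vectors.
This proves (b) when $Y_1\ge Y_2$.
Otherwise, let $w\in\Gamma\cap K$ be antidiagonal with entries $1,-1,1$, and replace $F(g)$ by $F(w(g^T)^{-1})$.
This exchanges $Y_1$ and $Y_2$, commutes with $P$, and preserves equivariance and both norms. \qed

\section{The Technical Weyl Law}\label{sect:Technical}

We prove Theorem \ref{thm:technical} by computing the norm of the Poincar\'e series of $f=f_\tau$ in two ways.
For $\Re w\ge1$ one has $\Im(\Gamma'/\Gamma)(w)\ll1$ and $(\Gamma'/\Gamma)'(w)\ll1/|w|$.
Hence
\begin{equation}\label{eq:logder}
 (\log N)',\ (\log S)'\ll1,\qquad(\log N)'',\ (\log S)''\ll(d+|t|)^{-1}.
\end{equation}
In particular, Proposition \ref{prop:KL} gives $\|f\|^2\asymp N(\tau)$.

\subsection{The geometric side}
Write $f=f^++\sum_Yf_Y$.
Here $f^+$ is the restriction of $f$ to $y_->1$, the function $f_Y$ is its restriction to the box $Y_i/2<y_i\le Y_i$, and $Y$ runs over pairs of integer powers of $2$ with $Y_-\le1$.
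For such $Y$, the factor in Proposition \ref{prop:P}(b) lies between $1$ and $(1+Y_+)^2/(Y_-Y_+^2)$.
So Proposition \ref{prop:tail} gives
\begin{equation}\label{eq:boxes}
 \sum_Y\big(\|f_Y\|+\|Pf_Y\|\big)\ll\frac{\|f\|}{d+|\tau|}\sum_Y\frac{Y_-^{1/6}Y_+^{1/3}}{1+Y_+}\ll\frac{\|f\|}{d+|\tau|}.
\end{equation}
By Proposition \ref{prop:P}(a), $Pf^+$ is defined by continuity and has norm $\|f^+\|$.
Hence the series $Pf:=Pf^++\sum_YPf_Y$ converges in $L^2(\Gamma\backslash G)$, and
\begin{equation}\label{eq:geom}
 \|Pf\|^2=\Big(1+O\Big(\frac1{d+|\tau|}\Big)\Big)\|f\|^2 .
\end{equation}

\subsection{The spectral side}
For any bounded, continuous, left $U(\R)$-invariant scalar function $\chi$, the same estimates define $P(\chi f)$ and give $\|P(\chi f)\|\ll\|f\|\sup|\chi|$.
Take $\chi_0\in C_c^\infty(\R^2)$ equal to $1$ near the origin, and put
\[ \chi_n(g)=\chi_0\big(\tfrac1n\log y_1,\tfrac1n\log y_2\big),\qquad n\ge1. \]
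Then $P(\chi_nf)\to Pf$ in $L^2$, by dominated convergence over the boxes.

We check that $\Lambda Pf=0$.
Since $\Lambda f=0$, the Leibniz rule gives a finite sum
\[ \Lambda P(\chi_nf)=\sum_iA_i\,P\big((A_i'\chi_n)f\big), \]
where the $A_i,A_i'$ are left-invariant differential operators independent of $n$, and the $A_i'$ have no constant term.
The left-invariant derivatives of positive order of $\log y_1$ and $\log y_2$ depend only on $k$, so they are bounded.
Thus $A_i'\chi_n\ll_d1/n$, and $P((A_i'\chi_n)f)\to0$ in $L^2$.
Letting $n\to\infty$ gives $\Lambda Pf=0$ as a distribution.

Unfolding gives $\ip{P(\chi_nf),\varphi}=\overline{\rho_\varphi}\ip{\chi_nf,W_{t_\varphi}}$.
So by Proposition \ref{prop:KL},
\[ \ip{Pf,\varphi}=\overline{\rho_\varphi}\,e^{-(t_\varphi-\tau)^2}N(t_\varphi). \]
The same argument applies to $E_{\phi,t}$ for almost every $t$.
Put $V=N/S$.
By \eqref{eq:Parseval}, \eqref{eq:nu} and Proposition \ref{prop:KL}, the estimate \eqref{eq:geom} now says that for every $\tau\in\R$,
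\begin{equation}\label{eq:weighted}
 \int e^{-2(t-\tau)^2}V(t)\,d\nu(t)=\Big(1+O\Big(\frac1{d+|\tau|}\Big)\Big)\int e^{-2(t-\tau)^2}V(t)S(t)\,dt .
\end{equation}

\subsection{Removing the gamma factors}
To first order, the weight $V$ only moves the center of the Gaussian.
Write
\[ \log V(t)=\log V(\tau)+\ell\,(t-\tau)+\mathcal E(t),\qquad\ell=(\log V)'(\tau). \]
By \eqref{eq:logder} we have $\ell\ll1$, $\mathcal E(t)\ll|t-\tau|$ and $\mathcal E(t)\ll(1+|t-\tau|)^3/(d+|\tau|)$.
Therefore
\begin{equation}\label{eq:E}
 e^{\mathcal E(t)}=1+O\Big(\frac{e^{(t-\tau)^2}}{d+|\tau|}\Big).
\end{equation}
Apply \eqref{eq:weighted} with $\tau-\ell/4$ in place of $\tau$ and cancel a constant factor:
\[ \int e^{-2(t-\tau)^2+\mathcal E(t)}d\nu(t)=\Big(1+O\Big(\frac1{d+|\tau|}\Big)\Big)\int e^{-2(t-\tau)^2+\mathcal E(t)}S(t)\,dt . \]
The right side is $O(d(d+|\tau|)^2)$.
By positivity, $\nu([\tau-1,\tau+1])\ll d(d+|\tau|)^2$ for every $\tau$, and hence $\int e^{-(t-\tau)^2}d\nu(t)\ll d(d+|\tau|)^2$.
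By \eqref{eq:E}, we may then delete $\mathcal E$ on both sides at a cost of $O(d(d+|\tau|))$.
This proves Theorem \ref{thm:technical}. \qed

\section{The Weyl Law}\label{sect:Weyl}

We prove Corollary \ref{cor:Weyl}.
If $I$ has endpoints $t_1,t_2$, then
\[ \sqrt{\frac2\pi}\int_Ie^{-2(t-\tau)^2}d\tau=\mathbf 1_I(t)+O\big(e^{-2(t-t_1)^2}+e^{-2(t-t_2)^2}\big). \]
Integrate this against $d\nu(t)-S(t)\,dt$.
By Theorem \ref{thm:technical}, the left side contributes $O(Td(d+T))$.
By the same theorem at $\tau=t_1$ and $\tau=t_2$, the error term contributes $O(d(d+T)^2)$. \qed

\section{Rankin--Selberg}\label{sect:RS}

It remains to prove Proposition \ref{prop:RS}, which is a standard computation (compare \cite[sect.~2.1]{BB}).
The Eisenstein series attached to $(y_1^2y_2)^s$ is
\[ E(g,s)=\sum_{\gamma\in\Gamma_1\backslash\Gamma}|(0,0,1)\gamma g|^{-3s}=\frac1{2\zeta(3s)}\sum_{0\ne n\in\Z^3}|ng|^{-3s}. \]
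The lattice $\Z^3g$ has covolume one, so the last sum has residue $\frac{4\pi}3$ at $s=1$.
Unfolding with \eqref{eq:Fourier} and \eqref{eq:Dirichlet} gives, for $s>1$,
\begin{align*}
 \int_{\Gamma\backslash G}|\varphi(g)|^2E(g,s)\,dg&=\sum_{m\in\N^2}\int|\varphi_m(y)|^2(y_1^2y_2)^sdy\\
 &=|\rho_\varphi|^2\,\Psi(t_\varphi,t_\varphi,s)\,\frac{\zeta(s)L(s,\AdSq\varphi)}{\zeta(3s)}.
\end{align*}
Comparing residues at $s=1$ and using \eqref{eq:Psi1}, we find
\[ |\rho_\varphi|^2N(t_\varphi)S(t_\varphi)=\frac{2\pi}{3L(1,\AdSq\varphi)}. \]

For the Eisenstein series, \eqref{eq:LS} and \eqref{eq:Jacquet} give
\[ |\rho_\phi(t)|^2\asymp\frac{|a_\phi|^2(2\pi)^{-d}}{|\Gamma(\kappa+1+3it)|^2\,|L(1+3it,\phi)|^2}. \]
By \eqref{eq:Psi1}, \eqref{eq:Rankin} and \eqref{eq:lower},
\[ |\rho_\phi(t)|^2N(t)S(t)\asymp\frac1{L(1,\AdSq\phi)\,|L(1+3it,\phi)|^2}\ll d+|t|. \]
Summing over the $O(d)$ forms $\phi$ proves Proposition \ref{prop:RS} and completes the proof of Theorem \ref{thm:main}. \qed

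\end{document}
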